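\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exampledef}[theorem]{Example-Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
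\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\ST}{\overline{\mathrm{ST}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\setminus}{\smallsetminus}

\title{A valuative criterion for the existence of proper good moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an Artin stack of finite type with affine diagonal, over an algebraically closed field of characteristic $0$, has a proper good moduli space if and only if one-parameter families have limits and any two limits of a \emph{general} family are joined by a standard warped disc. This removes $\Theta$-reductivity from the criterion of Alper, Halpern-Leistner and Heinloth for proper good moduli spaces, and it reduces S-completeness to arcs whose generic point lies in a dense open substack of our choice. These arcs alone force the stabilizers of closed points to be reductive. The proof uses the warped maps of Satriano and Usatine. It also gives a converse to their valuative criterion, a Chow lemma for good moduli spaces, and descent of proper good moduli spaces along proper representable surjections.
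\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A variety is proper when one-parameter families have limits and these limits are unique. The criterion is practical because uniqueness need only be tested on families whose generic point lies in a dense open set. In this paper we prove a criterion of the same shape for an Artin stack to have a proper good moduli space.

\subsection{Overview}

Alper's good moduli spaces \cite{Alper} extend quotients by reductive groups to the setting of Artin stacks. The main tool for constructing them is the theorem of Alper, Halpern-Leistner and Heinloth \cite{AHLH}. In characteristic $0$, it produces a proper good moduli space from three valuative conditions: existence of limits, S-completeness, and $\Theta$-reductivity. The last two concern all families, including those which lie in the boundary of the moduli problem. Verifying them can be a substantial task, as the case of K-semistable Fano varieties shows \cite{ABHLX}.

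In the opposite direction, one can ask which valuative properties a good moduli space map $p\colon\cX\to Y$ enjoys. On the way to their McKay correspondence for reductive groups, Satriano and Usatine \cite{SU} introduced warped maps, whose source is a flat family of stacks. When $p$ is an isomorphism over a dense open set $U$, they showed that every arc of $Y$ with generic point in $U$ has a canonical warped lift. A different lifting theorem, using root stacks, is due to Bejleri, Inchiostro and Satriano \cite{BIS}. Both results assume that the good moduli space exists.

We show that warped arcs also detect its existence. As a consequence, once limits exist, $\Theta$-reductivity can be dropped altogether, and S-completeness need only be checked on general families.

The proof has four steps. We first show that general arcs through a closed point already force its stabilizer to be reductive. This makes the slice theorem of Alper, Hall and Rydh \cite{AHRLuna} available. With it, we show that all limits of a general one-parameter family fit together into one warped arc. We then assemble these warped arcs into a warped map from a proper variety which covers the stack. Finally, an arbitrary family, general or not, lies on one of the warped arcs of this covering, and this yields the hypotheses of \cite{AHLH}.

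Several of the ideas have precedents. That S-completeness for \emph{all} families implies reductivity is proved in \cite{AHLH}, through the Cartan decomposition. Our covering family is the stack-theoretic form of the family of limits of general orbit closures, used by Bia\l ynicki-Birula and Sommese \cite{BBS} and by Kapranov \cite{Kapranov}. For actions of reductive groups, Bia\l ynicki-Birula and \'Swi\k{e}cicka \cite{BBSw} reduced the existence of a good quotient to subvarieties swept out by arbitrary curves.

\subsection{Definitions: warps and general arcs}

The following conventions hold throughout.

\begin{notation}\label{not:main}
The field $k$ is algebraically closed of characteristic $0$, and $Y$ is a separated scheme of finite type over $k$. We fix a morphism $p\colon\cX\to Y$, where $\cX$ is an Artin stack of finite type over $k$ with affine diagonal. We write $D=\Spec k[[t]]$ and $K=k((t))$. An \emph{arc} is a $k$-morphism from $D$, and its \emph{center} is the image of the closed point. A \emph{ramified cover} of $D$ is a map $\Spec k[[t^{1/n}]]\to D$.
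\end{notation}

The case $Y=\Spec k$ already contains the main point. We take the next definition from \cite{SU}.

\begin{definition}
A \emph{warp} of a scheme $T$ is a good moduli space map $\cT\to T$ which is flat and finitely presented and has affine diagonal. If $T$ is a $Y$-scheme, a \emph{warped map} $T\rightsquigarrow\cX$ consists of a warp and a representable $Y$-morphism $f\colon\cT\to\cX$. It has \emph{integrity} if $\cT\to\cX\times_YT$ is finite, and it is \emph{surjective} if $f$ is. When $T\to Y$ is an arc, we call it a \emph{warped lift} of that arc.
\end{definition}

In \cite{SU}, integrity is defined using the good moduli space of $\cX$ in place of $Y$. The two definitions agree when that space exists and is separated.

\begin{exampledef}[The standard warped disc]
For a discrete valuation ring $R$ with uniformizer $t$, put
\[
\ST_R=[\Spec(R[u,v]/(uv-t))/\bG_m],\qquad \Theta_R=[\Spec R[u]/\bG_m],
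\]
where $u$ and $v$ have weights $1$ and $-1$. Both stacks are warps of $\Spec R$, and each has one closed point, denoted $0$. We write $\ST$ for $\ST_{k[[t]]}$.

The complement $\ST\setminus0$ consists of two copies of $D$, the \emph{branches}, glued along $\Spec K$. Thus a map $\ST\setminus0\to\cX$ is a triple $(\gamma,\delta,\alpha)$, where $\gamma$ and $\delta$ are arcs of $\cX$ and $\alpha\colon\gamma_K\to\delta_K$ is an isomorphism.
\end{exampledef}

\begin{definition}
Let $\cU\subset\cX$ be a dense open substack. We say that $\cX$ is \emph{S-complete along $\cU$} if every map $\ST\setminus0\to\cX$ which sends the generic point into $\cU$ extends to $\ST$.
\end{definition}

For comparison, $\cX$ is \emph{S-complete} if every map from $\ST_R\setminus0$ extends, for every $R$. It is \emph{$\Theta$-reductive} if the same holds for $\Theta_R\setminus0$. All these extensions are unique when they exist, because the diagonal is affine and $0$ has codimension $2$ in a regular stack.

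\subsection{Statement of results}

Our main theorem allows $\cX$ to be reducible and non-reduced, and it makes no assumption on stabilizers beyond Notation \ref{not:main}.

\begin{theorem}[Valuative criterion]\label{thm:main}
Let $\cU\subset\cX$ be any dense open substack. The following are equivalent.
\begin{enumerate}
\item\label{main:gms} $\cX$ has a good moduli space which is proper over $Y$.
\item\label{main:val} $p$ is universally closed and $\cX$ is S-complete along $\cU$.
\item\label{main:chow} There is a surjective warped map $T\rightsquigarrow\cX$ with integrity, where $T$ is a proper $Y$-scheme.
\end{enumerate}
\end{theorem}

Universal closedness is equivalent to the existence part of the usual valuative criterion, with extensions of the valuation ring allowed. Condition (\ref{main:chow}) plays the role of Chow's lemma.

\begin{remark}
In particular, an S-complete stack which is universally closed over $Y$ is $\Theta$-reductive. In a moduli problem where every object is smoothable, one may take for $\cU$ the locus of smooth objects. S-completeness then has to be verified only for pairs of degenerations of a smooth object.
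\end{remark}

The first step of the proof does not need limits to exist, so we record it separately.

\begin{theorem}\label{thm:reductive}
If $\cX$ is S-complete along some dense open substack, then every closed point of $\cX$ has reductive stabilizer.
\end{theorem}

Condition (\ref{main:chow}) gives a descent statement.

\begin{corollary}\label{cor:descent}
Let $\cX'\to\cX$ be proper, representable and surjective. If $\cX'$ has a good moduli space which is proper over $Y$, then so does $\cX$.
\end{corollary}

\subsection{A converse for warped arcs}

In the setting of \cite{SU}, we obtain a characterization of good moduli space maps.

\begin{theorem}\label{thm:converse}
Suppose that $\cX$ and $Y$ are integral and that $p$ is an isomorphism over a dense open set $U\subset Y$. Consider the following conditions.
\begin{enumerate}[label=(\alph*)]
\item\label{c:closed} $p$ is universally closed.
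\item\label{c:lift} Every arc of $Y$ with generic point in $U$ has a warped lift with integrity.
\item\label{c:point} The fiber of $p$ over each closed point has exactly one closed point.
\end{enumerate}
Then $\cX$ has a good moduli space which is proper over $Y$ if and only if \ref{c:closed} and \ref{c:lift} hold. If $Y$ is normal, then $p$ is a good moduli space map if and only if all three conditions hold.
\end{theorem}

\begin{remark}[Scope]
The existence of limits cannot be tested on general families alone; see Example \ref{ex:closed}. Characteristic $0$ is needed: in characteristic $\ell$, the stack $B(\mathbb Z/\ell)$ satisfies (\ref{main:val}) over $\Spec k$ and has no good moduli space. Our last step applies the existence theorem of \cite{AHLH}, so we strengthen that theorem in the proper case but do not reprove it. We obtain no new results on the stringy invariants which motivated \cite{SU}.
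\end{remark}

\section{Warps: preliminaries}

We use the basic properties of good moduli space maps from \cite{Alper}. They are surjective and universally closed, stable under base change, and fpqc local on the target. In the Noetherian case they are universal for maps to algebraic spaces. Each geometric fiber has a unique closed point, and this point has reductive stabilizer.

A Noetherian stack with affine diagonal is cohomologically affine if and only if every coherent sheaf on it is \emph{acyclic}, meaning that its higher cohomology vanishes. Such a stack $\cZ$ has good moduli space $\Spec\Gamma(\cZ,\cO_\cZ)$.

We will also need the following three theorems.

\begin{theorem}[Slice theorem, \cite{AHRLuna}]\label{thm:slice}
Let $\cZ$ be of finite type over $k$ with affine diagonal, and let $z$ be a closed point with reductive stabilizer $G$. There is an affine \'etale map $h\colon[\Spec A/G]\to\cZ$ which is an isomorphism over the closed substack $BG\subset\cZ$ supported at $z$.
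\end{theorem}

\begin{theorem}[Luna's fundamental lemma, \cite{AHRlocal}]\label{thm:luna}
Let $h\colon\cW\to\cZ$ be an affine \'etale map of Noetherian stacks with affine diagonal and with good moduli spaces $W$ and $Z$. Let $w\in\cW$ be a closed point such that $h(w)$ is closed and $h$ induces an isomorphism of stabilizers at $w$. After replacing $W$ by an open neighborhood of the image of $w$, the map $W\to Z$ is \'etale and $\cW=\cZ\times_ZW$.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{AHLH}}]\label{thm:AHLH}
Let $\cZ$ be a stack of finite type with affine diagonal over a Noetherian affine $\mathbb Q$-scheme. Then $\cZ$ has a separated good moduli space if and only if it is $\Theta$-reductive and S-complete. The good moduli space is then of finite type.
\end{theorem}

Our first lemma is Chevalley's theorem for cohomologically affine stacks. The proof is the classical d\'evissage, with a trace argument added.

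\begin{lemma}\label{l:chevalley}
Let $g\colon\cZ'\to\cZ$ be a finite surjective map of Noetherian $\mathbb Q$-stacks with affine diagonal. If $\cZ'$ is cohomologically affine, then so is $\cZ$.
\end{lemma}

\begin{proof}
Suppose not, and choose a coherent sheaf $F$ which is not acyclic and has minimal support. Extensions of acyclic sheaves are acyclic. After filtering $F$, we may therefore assume that it lives on an integral closed substack. We replace $\cZ$ by this substack and $g$ by its base change. Now every coherent sheaf whose support is not all of $\cZ$ is acyclic.

The algebra $\cA=g_*\cO_{\cZ'}$ is locally free of some rank $d>0$ on a dense open substack $\cZ^\circ$. The sheaf $E=\mathcal{H}om(\cA,F)$ is a coherent $\cA$-module, so it is acyclic. Over $\cZ^\circ$, the map $E\to F$ given by evaluation at $1$ has the section
\[
m\longmapsto\bigl(a\mapsto d^{-1}\tr(a)\,m\bigr).
\]
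Extend the image of this section to a coherent subsheaf $E'\subset E$. Then $E\to F\oplus E/E'$ is an isomorphism over $\cZ^\circ$, so its kernel and cokernel are acyclic. The long exact sequences show that its image is acyclic, and then that $F\oplus E/E'$ is acyclic. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:section}
Let $\cP\to\ST$ be smooth and affine. Every section over the closed substack $B\bG_m$ supported at $0$ extends to a section over $\ST$.
\end{lemma}

\begin{proof}
Let $A=k[[t]][u,v]/(uv-t)$ and $\mathfrak n=(u,v)$. Write $\cP=[\Spec C/\bG_m]$ for a smooth graded $A$-algebra $C$. We are given a graded $A$-algebra map $C\to A/\mathfrak n$.

By smoothness, the lifts of a graded map $C\to A/\mathfrak n^m$ to $A/\mathfrak n^{m+1}$ form a non-empty finite-dimensional affine space. The group $\bG_m$ acts on it by affine transformations, so it has a fixed point. We thus obtain compatible graded maps $C\to A/\mathfrak n^m$ for all $m$. Each graded piece of $A$ is free of rank one over $k[[t]]$, and the $\mathfrak n$-adic filtration induces the $t$-adic topology on it. Taking the limit in each degree gives a graded map $C\to A$.
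\end{proof}

\begin{lemma}\label{l:open}
Let $h\colon\cZ'\to\cZ$ be representable, separated and \'etale. Suppose that for a dense set of points of $\cZ$, the geometric fiber of $h$ has at most one point. Then $h$ is an open immersion.
\end{lemma}

\begin{proof}
The diagonal is open and closed in $\cZ'\times_\cZ\cZ'$. Its complement is \'etale over $\cZ$, so the image of the complement is open. This image misses a dense set and is therefore empty. Hence $h$ is an \'etale monomorphism.
\end{proof}

We close the section with examples showing that no condition in Theorem \ref{thm:converse} can be omitted.

\begin{example}\label{ex:closed}
Let $\bG_m$ act on $\bA^3$, with coordinates $x,y,z$, by the weights $1,-1,0$. Put
\[
\cX=[(\bA^3\setminus\{x=z=0\})/\bG_m],\qquad p=(xy,z)\colon\cX\to\bA^2.
\]
Write $w,z$ for the coordinates on $\bA^2$. The stack $\cX$ is smooth, and $p$ is an isomorphism over $U=\{w\neq0\}$. The open substack $\{x\neq0\}$ is a section of $p$, so every family in $p^{-1}(U)$ with a limit in $\bA^2$ has a limit in $\cX$.

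Let $(w(t),z(t))$ be an arc with $w(t)\neq0$. If $z(0)\neq0$, the base change of $\cX$ to this arc is
\[
[\Spec(k[[t]][x,y]/(xy-w(t)))/\bG_m].
\]
If $z(0)=0$, it is the open substack $\{x\neq0\}$ of the same stack, which is $D$. In both cases it is a warp of $D$. So \ref{c:lift} holds, and $\cX$ is S-complete along $p^{-1}(U)$ by Theorem \ref{thm:AHLH}. Condition \ref{c:point} holds as well.

However, for $R=k[[z]]$, the map $\Theta_R\to[\bA^3/\bG_m]$ given by $(u,0,z)$ sends exactly the point $0$ outside $\cX$. By uniqueness of extensions, $\cX$ is not $\Theta$-reductive, so it has no separated good moduli space. The failure is in \ref{c:closed}: the image of $\{x=0\}$ is not closed.
\end{example}

\begin{example}
The blow-up of a point of $\bA^2$ satisfies \ref{c:closed} and \ref{c:lift} but not \ref{c:point}. Next, let $\cX$ be the quotient of $\bA^1$ by the \'etale equivalence relation identifying $x$ with $-x$ for $x\neq0$. The map $x^2\colon\cX\to\bA^1$ is a universal homeomorphism and an isomorphism away from the origin. It satisfies \ref{c:closed} and \ref{c:point}, but it is not a good moduli space map, since $\cX$ is a non-separated algebraic space.
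\end{example}

\section{Reductivity of stabilizers: proof of Theorem \ref{thm:reductive}}

If a stabilizer is not reductive, its unipotent radical has a $K$-point which is not integral. We move this point slightly, so that it becomes an isomorphism between the generic points of two general arcs. We then show that these arcs cannot be joined by $\ST$.

\begin{proof}[Proof of Theorem \ref{thm:reductive}]
Suppose that $\cX$ is S-complete along $\cU$. Let $x$ be a closed point whose stabilizer $G$ has unipotent radical $N\neq1$. Choose a representation $\rho\colon G\to\SL_n$ with kernel $N$, and choose
\[
g_0\in N(K)\setminus N(k[[t]]).
\]

\emph{Step 1: a presentation.} There is a smooth map $V\to\cX$ from an affine scheme such that $V\times_\cX BG$ is a single reduced point $o$. To see this, start with any smooth affine chart and a $k$-point $o$ over $x$. The preimage of $BG$ is smooth. Cut the chart by lifts of a regular system of parameters of this preimage at $o$. By the Jacobian criterion, the result is still smooth over $\cX$ near $o$, and we shrink it.

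The scheme $Q=V\times_\cX V$ is affine. We view its points as arrows, with smooth source and target maps $s,\tau\colon Q\to V$. As schemes, $s^{-1}(o)=\tau^{-1}(o)=G$. Extend $\rho$ to a matrix-valued regular function $F$ on $Q$.

On the affine scheme of composable pairs $(a,b)$, the condition $s(b)=o$ cuts out $G\times G$. The function $F(a\circ b)-F(a)F(b)$ vanishes there. We can therefore write
\begin{equation}\label{eq:defect}
F(a\circ b)=F(a)F(b)+\sum_j m_j(s(b))\,e_j(b)\,E_j(a).
\end{equation}
Here the sum is finite, the $m_j$ are functions on $V$ vanishing at $o$, the $e_j$ are functions on $Q$, and the $E_j$ are matrix-valued functions on $Q$.

\emph{Step 2: two general arcs.} The preimage of $\cU$ is dense in $V$. Choose an arc $\gamma_1$ of $V$ with center $o$ and generic point over $\cU$, and put $\gamma_M(t)=\gamma_1(t^M)$. In the $t$-adic topology on $V(K)$, we have $\gamma_M\to o=s(g_0)$ as $M\to\infty$.

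Since $s$ is smooth and $K$ is complete, the implicit function theorem gives a continuous local section of $Q(K)\to V(K)$ through $g_0$. So for large $M$ there are points $g_M\in Q(K)$ with $s(g_M)=\gamma_M$ and $g_M\to g_0$. It follows that
\[
\tau(g_M)\to o,\qquad F(g_M)\to\rho(g_0)=1,\qquad m_j(\gamma_M)\,e_j(g_M)\to0.
\]
Fix a large $M$, and write $\gamma=\gamma_M$, $g=g_M$ and $\delta=\tau(g)$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\delta$ is an arc of $V$ with center $o$;
\item\label{r:cong} $F(g)-1$ and all the $m_j(\gamma)e_j(g)$ have entries in $tk[[t]]$;
\item\label{r:pole} $g\notin Q(k[[t]])$, because $Q(k[[t]])$ is closed in $Q(K)$ and does not contain $g_0$.
\end{enumerate}
The triple $(\gamma,\delta,g)$ defines a map $\ST\setminus0\to\cX$. By hypothesis it extends to $\sigma\colon\ST\to\cX$.

\emph{Step 3: extending $F$.} Let $\cP=\ST\times_\cX V$, which is smooth and affine over $\ST$. Over the two branches it restricts to the $D$-schemes $P_\gamma$ and $P_\delta$ of arrows with source $\gamma$ and $\delta$. Their generic fibers are glued by $a\mapsto a\circ g$.

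Consider $F$ as a function on $P_\gamma$. On the generic fiber of $P_\delta$ it becomes $a\mapsto F(a\circ g)$. By \eqref{eq:defect} and \ref{r:cong}, this function is regular on all of $P_\delta$. So $F$ is defined over $\ST\setminus0$. Since $\cP$ is regular and the fiber over $0$ has codimension $2$, the function $F$ extends to $\cP$.

\emph{Step 4: the contradiction.} Let $\Theta_k\subset\ST$ be the reduced closure of the center of the first branch. Since $x$ is closed, $\sigma$ maps $\Theta_k$ into $BG$. Hence $\cP$ restricts to a $G$-torsor over $\Theta_k$. Over the open point of $\Theta_k$, this torsor is $G$ and $F=\rho$. The identities
\[
F(h\cdot a)=\rho(h)F(a)\quad(h\in G),\qquad\det F=1
\]
therefore hold over all of $\Theta_k$.

Choose a $k$-point $a_0$ of the fiber over $0$. The stabilizer $\bG_m$ of $0$ acts on this fiber, commuting with $G$, so it moves $a_0$ through a cocharacter $\lambda$ of $G$. As $F$ is a function on the stack $\cP$, it is $\bG_m$-invariant. Thus $\rho(\lambda(c))F(a_0)=F(a_0)$ for all $c\in\bG_m$. Since $F(a_0)$ is invertible, $\lambda$ takes values in the unipotent group $N$, and so $\lambda$ is trivial.

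The point $a_0$ is therefore a section of $\cP$ over $B\bG_m$. By Lemma \ref{l:section}, $\sigma$ lifts to a map $\ST\to V$. Since $V$ is affine, this map factors through $D$. Consequently the gluing isomorphism $g\colon\gamma_K\to\delta_K$ extends over $D$, which contradicts \ref{r:pole}.
\end{proof}

\section{The family of limits of the generic point}\label{sec:family}

In this section and the next, we assume that $\cX$ is integral and that $p$ is universally closed. We fix a dense open substack $\cU$.

\subsection{Construction}

By \cite[Tag 06RC]{stacks}, some dense open substack $\cG\subset\cU$ is a gerbe over an algebraic space $B$. After shrinking, $B$ is an integral affine $k$-scheme of finite type. The map $\cG\to Y$ factors through $B$. Choose an integral proper $Y$-scheme $T$ containing $B$ as a dense open subscheme, and let
\[
\cT\subset\cX\times_YT
\]
be the reduced closure of the graph of $\cG\to B$. It contains $\cG$ as a dense open substack.

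Apply the flattening theorem of Raynaud and Gruson \cite{RG} to a smooth affine cover of $\cT$, and then resolve the singularities of the base. Strict transforms commute with smooth pullback. So after shrinking $B$, we may assume that \emph{$T$ is smooth and $\cT\to T$ is flat}.

The map $\cT\to\cX$ is proper and dominant, hence surjective. The map $\cT\to T$ is universally closed and dominant, hence also surjective.

We call an arc $D\to T$ \emph{dominant} if it sends the generic point to the generic point. Every closed point of $T$ is the center of a dominant arc: send local coordinates to algebraically independent elements of $tk[[t]]$.

For a dominant arc, put $\cT_D=\cT\times_TD$. The maps $\Spec K\to T$ and $\cT_D\to D$ are flat, so the gerbe $\cG_K=\cG\times_B\Spec K$ is a schematically dense open substack of $\cT_D$. In particular $\cT_D$ is integral and $k[[t]]\subset\Gamma(\cT_D,\cO)\subset K$. The special fiber is non-empty, so $t$ is not invertible, and
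\begin{equation}\label{eq:functions}
\Gamma(\cT_D,\cO)=k[[t]].
\end{equation}

\subsection{From arcs to the whole family}

\begin{proposition}\label{prop:assemble}
If $\cT_D$ is cohomologically affine for every dominant arc $D\to T$, then $\cT\to T$ is a warp. In that case $\cT\to\cX$ defines a surjective warped map $T\rightsquigarrow\cX$ with integrity.
\end{proposition}

\begin{proof}
We must show that $\cT\to T$ is a good moduli space map. It is enough to do so over an \'etale neighborhood of each closed point $b\in T$.

Choose a dominant arc with center $b$. By \eqref{eq:functions}, the map $\cT_D\to D$ is a good moduli space map. So the fiber $\cT_b$ has a unique closed point $z$, and its stabilizer $G$ is reductive. Theorem \ref{thm:slice} gives an affine \'etale map $\cW=[\Spec A/G]\to\cT$ with a single point over $z$. Let $W=\Spec A^G$, and let $w\in W$ be the image of that point.

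The map $\cW\to T$ factors through $W$. The map $W\to T$ is flat, because $\Spec A\to T$ is flat and $A^G$ is a direct summand of $A$. Now apply Theorem \ref{thm:luna} to $\cW\times_TD\to\cT_D$. Near $w$, the scheme $W_D=W\times_TD$ is \'etale over $D$, and
\begin{equation}\label{eq:cartesian}
\cW\times_TD=\cT_D\times_DW_D.
\end{equation}
Thus $W\to T$ is flat and unramified at $w$. After shrinking $W$, we may assume that it is integral and \'etale over $T$.

Our arc lifts to a dominant arc $D\to W$ with center $w$. Consider the representable, separated and \'etale map
\[
h\colon\cW\longrightarrow\cT\times_TW.
\]
By \eqref{eq:cartesian}, its pullback along $D\to W$ is an isomorphism. By descent, $h$ is an isomorphism over the generic point of $W$. The generic fiber is dense in $\cT\times_TW$ by flatness, so $h$ is an open immersion by Lemma \ref{l:open}.

The image of $h$ contains the unique closed point of the fiber over $w$, so it contains that whole fiber. Since $\cT\to T$ is universally closed, the complement of the image of $h$ maps onto a closed subset of $W$ which misses $w$. After removing this subset, we have $\cT\times_TW=\cW$, whose good moduli space is $W$.

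The last assertion holds because $\cT$ is closed in $\cX\times_YT$ and surjects onto $\cX$.
\end{proof}

\section{Warped lifts of general arcs}

We keep the set-up of Section \ref{sec:family}. Our goal is to verify the hypothesis of Proposition \ref{prop:assemble}.

\begin{proposition}\label{prop:lift}
If $\cX$ is S-complete along $\cU$, then $\cT_D$ is cohomologically affine for every dominant arc $D\to T$.
\end{proposition}

We will use the following standard fact. Let $\cZ$ be an integral stack which is flat and of finite type over $D$. Given a $k$-point of the special fiber and a dense open substack, there is, after a ramified cover of $D$, a section of $\cZ\to D$ with that center and with generic point in that substack. One obtains it by normalizing a suitable curve in a smooth chart. Recall also that every finite extension of $K$ comes from a ramified cover.

\begin{proof}
Cohomological affineness descends along ramified covers of $D$, so we may pass to one at the outset.

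\emph{Step 1: a chart.} The special fiber of $\cT_D$ is a non-empty closed substack of $\cX$. Let $x$ be one of its closed points. We may assume that there is a section $\gamma\colon D\to\cT_D$ with center $x$ and generic point in $\cG_K$. Then $\cG_K=BH$, where $H$ is the automorphism group of $\gamma_K$. We also write $\gamma$ for the induced arc of $\cX$.

By Theorem \ref{thm:reductive}, the stabilizer $G$ of $x$ is reductive. Choose a chart
\[
h\colon\cW=[\Spec A/G]\to\cX
\]
as in Theorem \ref{thm:slice}. Since $h$ is \'etale and an isomorphism over $BG$, every arc with center $x$ has a unique lift to $\cW$. Let $\widetilde\gamma$ be the lift of $\gamma$.

\emph{Step 2: every other limit lifts to the chart.} Let $D'\to D$ be a ramified cover with function field $K'$. Let $\delta\colon D'\to\cX$ be an arc, and let $\alpha\colon\gamma_{K'}\to\delta_{K'}$ be an isomorphism. We claim:
\begin{equation}\label{eq:transport}
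\text{$\delta$ has a lift $\widetilde\delta$ to $\cW$ such that $\alpha$ carries $\widetilde\gamma_{K'}$ to $\widetilde\delta_{K'}$.}
\end{equation}
Indeed, the triple $(\gamma_{D'},\delta,\alpha)$ extends to a map $\sigma\colon\ST\to\cX$. The point $\sigma(0)$ is a specialization of $x$, so it equals $x$. The affine \'etale map $\sigma^*\cW\to\ST$ is therefore an isomorphism over $B\bG_m$, and it has a section by Lemma \ref{l:section}. On the first branch, this section is a lift of $\gamma_{D'}$, so it equals $\widetilde\gamma_{D'}$. On the second branch, it is the required $\widetilde\delta$.

\emph{Step 3: the normalization.} Let $\cN\to\cT_D$ be the normalization. It is finite, and it is an isomorphism over the smooth stack $BH$. The stack $\cW\times_\cX\cN$ is \'etale over $\cN$, hence normal. It is also finite over $\cW\times_kD$, hence cohomologically affine. Let $\cN'$ be its connected component containing $\widetilde\gamma_K$. We show that $\cN'\to\cN$ is an isomorphism.

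The preimage of $BH$ in $\cW\times_\cX\cN$ is $[\Phi/H]$, where $\Phi$ is the finite \'etale $K$-scheme of lifts of $\gamma_K$. Apply \eqref{eq:transport} with $\delta=\gamma_{D'}$ and with an arbitrary $\alpha\in H(K')$. Uniqueness of lifts gives $\widetilde\delta=\widetilde\gamma_{D'}$, so $\alpha$ fixes the point $\widetilde\gamma_K$ of $\Phi$. As $K'$ is arbitrary, this point is fixed by $H$. It therefore defines a component of $[\Phi/H]$ which maps isomorphically to $BH$. Since $\cN'$ is irreducible, it follows that $\cN'\to\cN$ is an isomorphism over $BH$. By Lemma \ref{l:open}, it is an open immersion.

It remains to see that $\cN'$ contains every closed point $y$ of $\cN$. The map $\cN\to D$ is closed, so $y$ lies in the special fiber. Choose a ramified cover $D'$ and a $D$-morphism $\delta\colon D'\to\cN$ with center $y$ and generic point in $BH$. After enlarging $D'$, we may choose an isomorphism $\gamma_{K'}\cong\delta_{K'}$. By \eqref{eq:transport}, the map $\delta$ lifts to $\cW\times_\cX\cN$ with generic point in $\cN'$. The whole lift then lies in $\cN'$, and so $y\in\cN'$.

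Thus $\cN=\cN'$ is cohomologically affine. By Lemma \ref{l:chevalley}, so is $\cT_D$.
\end{proof}

\section{The valuative criterion: proof of Theorem \ref{thm:main}}

We return to the generality of Notation \ref{not:main}. The next proposition is where we pass from general families to arbitrary ones.

\begin{proposition}\label{prop:chow}
Suppose that $T$ is a proper $Y$-scheme and that $(\cT\to T,\ \cT\to\cX)$ is a surjective warped map with integrity. Then $\cX$ has a good moduli space which is proper over $Y$.
\end{proposition}

\begin{proof}
Let $R$ be a discrete valuation ring containing $k$, with fraction field $L$. Let $\cS$ be either $\Theta_R$ or $\ST_R$, and let $\sigma\colon\cS\setminus0\to\cX$ be a $k$-morphism. We show that $\sigma$ extends to $\cS$.

Theorem \ref{thm:AHLH} applies to the separated scheme $Y$. So $p\circ\sigma$ extends to $\cS$, and it then factors through the good moduli space $\Spec R$. We may thus regard $\sigma$ as an $R$-morphism to $\cX_R=\cX\times_Y\Spec R$.

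Let $\xi\colon\Spec L\to\cX_R$ be the restriction of $\sigma$ to the open point of $\cS$, and let $\cZ\subset\cX_R$ be the schematic image of $\xi$. The open point is schematically dense, so $\sigma$ factors through $\cZ$. By Theorem \ref{thm:AHLH}, it suffices to show that $\cZ$ is cohomologically affine.

Since $\cT\to\cX$ is surjective, $\xi$ lifts to a point of $\cT$ over a finite extension $L'$ of $L$. Choose a discrete valuation ring $R'$ with fraction field $L'$ which dominates $R$. Since $T$ is proper over $Y$, the resulting $L'$-point of $T$ extends to $\Spec R'$.

The stack $\cT_{R'}=\cT\times_T\Spec R'$ is cohomologically affine, and by integrity the map $\cT_{R'}\to\cX_{R'}$ is finite. Its image is closed and contains $\xi_{L'}$. By flat base change, $\cZ_{R'}$ is the schematic image of $\xi_{L'}$. Hence
\[
\cT_{R'}\times_{\cX_{R'}}\cZ_{R'}\longrightarrow\cZ_{R'}
\]
is a finite surjection from a cohomologically affine stack. Lemma \ref{l:chevalley} shows that $\cZ_{R'}$ is cohomologically affine, and faithfully flat descent gives the same for $\cZ$.

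We have shown that $\cX$ is $\Theta$-reductive and S-complete. By Theorem \ref{thm:AHLH}, it has a good moduli space $X$ which is separated and of finite type over $k$. The map $p$ factors through $X$, and the surjection $\cT\to X$ factors through a $Y$-morphism $T\to X$. Since $T$ is proper over $Y$, so is $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Good moduli space maps are universally closed, so Theorem \ref{thm:AHLH} shows that (\ref{main:gms}) implies (\ref{main:val}). Proposition \ref{prop:chow} shows that (\ref{main:chow}) implies (\ref{main:gms}).

Assume (\ref{main:val}), and let $\cX_1,\dots,\cX_m$ be the reduced irreducible components of $\cX$. Each $\cX_i$ is universally closed over $Y$. It is also S-complete along $\cU\cap\cX_i$: since $\ST$ is integral, a map $\ST\to\cX$ with generic point in $\cX_i$ factors through $\cX_i$.

Apply the construction of Section \ref{sec:family} to $\cX_i$. Propositions \ref{prop:lift} and \ref{prop:assemble} give a surjective warped map $T_i\rightsquigarrow\cX_i$ with integrity, where $T_i$ is proper over $Y$. The disjoint union of these warped maps satisfies (\ref{main:chow}).
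\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:descent}]
Theorem \ref{thm:main} gives a proper $Y$-scheme $T$ and a surjective warped map $(\cT\to T,\ \cT\to\cX')$ with integrity. The composite $\cT\to\cX$ is surjective, and $\cT\to\cX\times_YT$ is proper and representable.

We claim that the latter map is affine. We may check this over an affine open subset of $T$, so we assume that $T$ is affine. Let $V\to\cX\times_YT$ be a smooth cover by an affine scheme. The pullback of $\cT$ to $V$ is an algebraic space which is affine over $\cT$. It is therefore cohomologically affine, and hence affine by Serre's criterion. This proves the claim.

Thus $\cT\to\cX\times_YT$ is finite, and Proposition \ref{prop:chow} applies to $\cX$.
\end{proof}

\section{The converse for warped arcs: proof of Theorem \ref{thm:converse}}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Suppose first that $\cX$ has a good moduli space $X$ which is proper over $Y$. Then \ref{c:closed} holds, and $X\to Y$ is an isomorphism over $U$. An arc of $Y$ with generic point in $U$ therefore lifts to $X$. Let $\cD\subset\cX\times_XD$ be the schematic closure of the generic fiber.

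The stack $\cD$ is flat over $D$ and cohomologically affine. Its ring of functions is a non-zero torsion-free quotient of $\Gamma(\cX\times_XD,\cO)=k[[t]]$, so it equals $k[[t]]$. Hence $\cD\to D$ is a warp. Since $\cD$ is closed in $\cX\times_YD$, it defines a warped lift with integrity. This proves \ref{c:lift}.

Conversely, assume \ref{c:closed} and \ref{c:lift}. Carry out the construction of Section \ref{sec:family} with $\cU=p^{-1}(U)$, so that $\cG=B$ is an open subset of $U$. A dominant arc of $T$ induces an arc of $Y$ with generic point in $U$, and $\cT_D$ is the closure of the generic fiber $\Spec K$ of $\cX\times_YD$.

By \ref{c:lift}, there is a warp $\cD\to D$ with a finite map $\cD\to\cX\times_YD$. The image of this map is closed and contains the generic fiber, so it contains $\cT_D$. The preimage of $\cT_D$ in $\cD$ is cohomologically affine, and hence so is $\cT_D$, by Lemma \ref{l:chevalley}. Propositions \ref{prop:assemble} and \ref{prop:chow} now give a good moduli space $X$ which is proper over $Y$.

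Finally, suppose that \ref{c:closed} and \ref{c:lift} hold and that $Y$ is normal. The space $X$ is integral, and $X\to Y$ is proper and birational. The closed points of $\cX$ correspond bijectively to those of $X$. So \ref{c:point} holds exactly when $X\to Y$ is bijective on closed points. By Zariski's Main Theorem, this happens exactly when $X\to Y$ is an isomorphism.
\end{proof}

\end{document}
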